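# A mean-value proof of Zhang's theorem on nearly holomorphic functions and relative discrete series

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Zhang realized the relative discrete series of a weighted $L^2$-space on a bounded symmetric domain as spaces of nearly holomorphic functions. He found their highest weight vectors and showed that powers of the invariant Cauchy–Riemann operator map them onto vector-valued Bergman spaces. We give a short proof for all irreducible domains and the full parameter range. It rests on a Cauchy–Schwarz estimate and an average over the rotations $z\mapsto e^{i\theta}z$. It uses no quasi-inverses, no Faraut–Korányi expansion, and no theorem on holomorphic discrete series or unitary highest weight modules.

## 1. The theorem

**The domain.** Let $\Omega\subset V=\mathbb C^d$ be an irreducible bounded symmetric domain of rank $r$ and genus $p$, in its Harish-Chandra realization. Its Bergman kernel is a constant multiple of $h(z,w)^{-p}$, where $h$ is a polynomial in $z,\bar w$ with no zeros on $\Omega\times\Omega$. We normalize the coordinates so that
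$$h(z,w)=1-\langle z,w\rangle+(\text{terms of degree}\ge2\text{ in both }z\text{ and }\bar w),\tag{1}$$
and we write $h(z)=h(z,z)$.

Let $G$ be the universal cover of the identity component of $\operatorname{Aut}(\Omega)$, so that real powers of the Jacobian $J_g=\det g'$ are defined. The stabilizer $K$ of $0$ acts on $V$ by unitary maps, which include the rotations $z\mapsto e^{i\theta}z$.

We view $\mathfrak g^{\mathbb C}=\mathfrak p^+\oplus\mathfrak k^{\mathbb C}\oplus\mathfrak p^-$ as a space of holomorphic vector fields, in which $\mathfrak p^+=V$ consists of the constant fields. Order the roots so that those of $\mathfrak p^+$ are positive. Let $\gamma_1>\dots>\gamma_r$ be Harish-Chandra's strongly orthogonal roots, with $\gamma_1$ the highest weight of $V$.

The symmetric tensors $S_m(V)\subset V^{\otimes m}$ split into irreducible $K$-modules $S_{\mathbf m}$ of highest weight $\sum m_j\gamma_j$, where $m_1\ge\dots\ge m_r\ge0$ are integers with sum $|\mathbf m|=m$ (Hua and Schmid; see [FK]). Let $\bar\Delta_{\mathbf m}$ be the highest weight vector of $S_{\mathbf m}$. As a polynomial on the dual space $V'$ it is the usual conical polynomial, but we shall not need its formula.

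**Nearly holomorphic functions.** Put
$$q=-\partial\log h:\Omega\to V',\qquad q_i=-\frac{\partial\log h(z)}{\partial z_i}.$$
The Bergman operator $B(z)$ is the inverse of the matrix of the invariant Kähler metric:
$$(B^{-1})_{ji}=\bar\partial_jq_i,\qquad |v|_z^2=\langle B(z)^{-1}v,v\rangle .$$
We also write $|\cdot|_z$ for the induced norms on $V'$ and $V^{\otimes m}$. The invariant Cauchy–Riemann operator $\bar D=B\bar\partial$ has components $\bar D_i=\sum_jB_{ij}\bar\partial_j$, and $\bar D^mf$ is the tensor with components $\bar D_{i_1}\cdots\bar D_{i_m}f$.

For $F:\Omega\to S_l(V)$, possibly constant, let $F(q)$ be the scalar function
$$F(q)(z)=[F(z),q(z)^{\otimes l}],$$
where the bracket is the natural bilinear pairing. The space $\mathcal N_m$ of *nearly holomorphic functions* of degree at most $m$ consists of the sums
$$f=F_0(q)+\dots+F_m(q),\qquad F_l:\Omega\to S_l(V)\text{ holomorphic}.\tag{2}$$

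**The representations.** Fix $\alpha>-1$. Put $\nu=\alpha+p$, $d\mu_\alpha=h(z)^\alpha dz$ and $L^2=L^2(\Omega,\mu_\alpha)$. Let $\mathcal H_{\mathbf m}$ be the Bergman space of holomorphic maps $F:\Omega\to S_{\mathbf m}$ with
$$\|F\|_{\mathcal H}^2=\int_\Omega|F(z)|_z^2\,d\mu_\alpha(z)<\infty .$$
The group $G$ acts on scalar functions and on $S_m(V)$-valued functions by
$$\pi(g^{-1})f=J_g^{\nu/p}\,f\circ g,\qquad \tau(g^{-1})F=J_g^{\nu/p}\,\big((g')^{-1}\big)^{\otimes m}\,F\circ g .$$
These formulas give continuous unitary representations on $L^2$ and on $\mathcal H_{\mathbf m}$. A *relative discrete series* is an irreducible closed invariant subspace of $L^2$.

**Theorem** (Zhang [Z, Theorem 4.7]). *Let $m_1<(\alpha+1)/2$ and $m=|\mathbf m|$. Then $\bar\Delta_{\mathbf m}(q)\in L^2$. Let $A_{\mathbf m}$ be the closed span of its $G$-translates.*

*(a) The space $\mathcal H_{\mathbf m}$ is nonzero and irreducible, and $\bar D^m$ is a positive multiple of a unitary $G$-isomorphism of $A_{\mathbf m}$ onto $\mathcal H_{\mathbf m}$. In particular, $A_{\mathbf m}$ is a relative discrete series.*

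*(b) Every element of $A_{\mathbf m}$ is nearly holomorphic: $A_{\mathbf m}\subset\mathcal N_m\subset\ker\bar D^{m+1}$.*

*(c) The function $\bar\Delta_{\mathbf m}(q)$ is the highest weight vector of $A_{\mathbf m}$, unique up to a scalar.*

## 2. Earlier work and what is new

Shimeno [Sn] determined the relative discrete series abstractly from his Plancherel formula. Dooley, Ørsted and Zhang [DØZ] realized them inside tensor products. Peetre and Zhang [PZ] treated the unit ball by means of $\bar D$.

The theorem above is due to Zhang, and his is the only proof of it that I know. Later work, such as [EYZ], quotes it. Schwarz [S1, S2] proved counterparts for compact Hermitian symmetric spaces, again using Jordan-theoretic formulas for $q$. Zhang also remarks that, by [Sn], the $A_{\mathbf m}$ exhaust the relative discrete series. That remark is not part of his theorem, and we neither use nor reprove it.

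What is new here is the proof. It replaces the main steps of [Z] as follows.

| Step | In [Z] | Here |
|---|---|---|
| Formula for $q$ | Identified with a quasi-inverse through a Jordan pair identity | Not needed |
| $\bar\Delta_{\mathbf m}(q)\in L^2$ | Faraut–Korányi expansion, Fock inner products, an identity for $h$ at a quasi-inverse, and the product formula for $\bar\Delta_{\mathbf m}$ | Cauchy–Schwarz and one eigenvalue bound |
| $\mathcal H_{\mathbf m}$ is nonzero and irreducible | Quoted from the theory of holomorphic discrete series | The same bound and a circle average |
| Equivalence of the Hilbert spaces | Inferred from the matching of highest weight vectors | An isometry read off from the circle average |
| Highest weight vector | Addition formulas for quasi-inverses | Constants have derivative zero |

The main point is formula (5) below. Averaging a nearly holomorphic function over the circle extracts its top coefficient at the origin, just as averaging a holomorphic function extracts its value there. Comparing the two averages shows directly that $\bar D^m$ is a multiple of an isometry. The highest weight property, which is an input in [Z], then becomes a consequence.

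Several ingredients are known, and we reprove them. Lemma 1 is essentially due to Shimura [Sa] and Peetre–Zhang [PZ]. The boundedness of $|q(z)|_z$ expresses the Kähler hyperbolicity of $\Omega$ (see [G, KO]). The eigenvalue bound in Lemma 2 is a standard weight estimate, whose compact analogue is in [S2, §2]. The irreducibility argument for $\mathcal H_{\mathbf m}$ is classical (compare [Kn, Chapter VI]).

## 3. Standard facts about the domain

Beyond the definitions in §1, we use three textbook facts about $\Omega$. See [L, FK], or the summaries in [EYZ, §§1–2] and, for the root data, [S2, §2].

**(F1) Transformation rule.** If $g\in G$ and $a=g^{-1}0$, then
$$h(gz)=\frac{h(a)\,h(z)}{|h(z,a)|^2}.$$

**(F2) Polar coordinates.** Let $e_1,\dots,e_r\in V$ be the frame of root vectors for $\gamma_1,\dots,\gamma_r$. Let $H_j\in i\mathfrak k$ be the coroot of $\gamma_j$, so that $\gamma_i(H_j)=2\delta_{ij}$. The $H_j$ are conjugate to one another under $K$. Every $K$-orbit in $\Omega$ contains a point $z=\sum t_je_j$ with $0\le t_j<1$, and at such a point
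$$h(z)=\prod_j(1-t_j^2),\qquad B(z)=\prod_j(1-t_j^2)^{H_j}.$$
Here $s^H$ means $\exp((\log s)H)$.

**(F3) Finiteness of the weighted measures.** If $s>-1$, then $\int_\Omega h(z)^s\,dz<\infty$.

## 4. Three lemmas

Applying $-\partial\log$ to (F1) gives
$$q(gz)\circ g'(z)=q(z)+b_g(z),\qquad b_g(z)=\frac{\partial_zh(z,a)}{h(z,a)}.\tag{3}$$
The function $b_g$ is holomorphic. By (1), we have $q(0)=0$ and $b_g(0)=-\langle\,\cdot\,,a\rangle$, and $b_g=0$ when $g\in K$.

Put $T=\bar D^m/m!$.

**Lemma 1** ($T$ is the top coefficient).

*(i) For $f$ as in (2), $Tf=F_m$. In particular, $\bar D^{m+1}f=0$.*

*(ii) The space $\mathcal N_m$ is $\pi$-invariant, and $T\pi(g)=\tau(g)T$ on $\mathcal N_m$.*

*(iii) If $f$ is a distribution on $\Omega$ and $Tf$ is holomorphic, then $f\in\mathcal N_m$.*

*Proof.* (i) The vector fields $\bar D_i$ kill holomorphic functions, and $\bar D_iq_j=\delta_{ij}$ by the definition of $B$. So $\bar D_i$ acts on (2) as $\partial/\partial q_i$.

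(ii) By (3),
$$\pi(g^{-1})f=\sum_{l=0}^m\Big[J_g^{\nu/p}\big((g')^{-1}\big)^{\otimes l}F_l\circ g,\ (q+b_g)^{\otimes l}\Big].$$
This is a polynomial in $q$ with holomorphic coefficients, and its coefficient of degree $m$ is $\tau(g^{-1})F_m$.

(iii) We use induction on $m$; the case $m=0$ is trivial. A commutator of two of the $\bar D_i$ is a combination of the $\bar D_j$ that kills every $q_j$, so it vanishes. Hence the tensor $F=Tf$ is symmetric. By (i), $u=f-F(q)$ satisfies $\bar D^mu=0$. Since $B$ is invertible, the distribution $\bar D^{m-1}u$ is killed by $\bar\partial$, and so it is holomorphic. Thus $u\in\mathcal N_{m-1}$. ∎

From now on, $m=|\mathbf m|$ and $m_1<(\alpha+1)/2$.

**Lemma 2** (square-integrability). *There is a constant $C$ such that, for all $\phi\in S_{\mathbf m}$ and $z\in\Omega$,*
$$|\phi(q)(z)|\le C\,|\phi|_z,\qquad |\phi|_z\le h(z)^{-m_1}|\phi|_0 .$$
*Consequently $\phi(q)\in L^2$, and the constant function $\phi$ belongs to $\mathcal H_{\mathbf m}$.*

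*Proof.* Write $z=g0$. Since $g$ is an isometry of the metric, (3) at the origin gives
$$|q(z)|_z=|q(g0)\circ g'(0)|_0=|a|.$$
This is bounded because $a\in\Omega$. The first inequality follows by Cauchy–Schwarz.

For the second, $K$-invariance lets us assume that $z=\sum t_je_j$. Since $\gamma_1$ is dominant, the largest eigenvalue of the self-adjoint operator $H_1$ on $S_{\mathbf m}$ occurs at the highest weight, and so equals $2m_1$. By conjugacy the same holds for every $H_j$. By (F2), the operator $(B(z)^{-1})^{\otimes m}$ acts on $S_{\mathbf m}$ as $\prod_j(1-t_j^2)^{-H_j}$. Its norm is therefore at most $\prod_j(1-t_j^2)^{-2m_1}=h(z)^{-2m_1}$.

The last assertion follows from (F3), because $\alpha-2m_1>-1$. ∎

We now average over the circle. For holomorphic $F$, the mean value theorem gives
$$\frac1{2\pi}\int_0^{2\pi}F(e^{i\theta}z)\,d\theta=F(0).\tag{4}$$
For $f$ as in (2), the relation $q(e^{i\theta}z)=e^{-i\theta}q(z)$ gives
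$$e^{im\theta}f(e^{i\theta}z)=\sum_{l=0}^m\big[e^{i(m-l)\theta}F_l(e^{i\theta}z),\ q(z)^{\otimes l}\big].$$
The terms with $l<m$ contain only positive powers of $e^{i\theta}$, so they have mean zero. Hence
$$\frac1{2\pi}\int_0^{2\pi}e^{im\theta}f(e^{i\theta}z)\,d\theta=\psi(q)(z),\qquad\text{where }\psi=(Tf)(0).\tag{5}$$

**Lemma 3** (comparison of inner products). *There is a constant $c>0$ such that*
$$\langle Tf,\phi\rangle_{\mathcal H}=c\,\langle f,\phi(q)\rangle_{L^2}$$
*whenever $\phi\in S_{\mathbf m}$, $f\in\mathcal N_m\cap L^2$ and $Tf\in\mathcal H_{\mathbf m}$.*

*Proof.* Consider the two Hermitian forms $\langle\psi,\phi\rangle_{\mathcal H}$ and $\langle\psi(q),\phi(q)\rangle_{L^2}$ on $S_{\mathbf m}$. They are finite by Lemma 2. They are $K$-invariant, the second by (3). They are positive definite, the second because $T(\phi(q))=\phi$. By Schur's lemma, the first is $c$ times the second for some $c>0$.

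The operators $F\mapsto F(e^{i\theta}\cdot)$ are unitary on $\mathcal H_{\mathbf m}$ and fix $\phi$. The operators $f\mapsto e^{im\theta}f(e^{i\theta}\cdot)$ are unitary on $L^2$ and fix $\phi(q)$. So, in the two inner products of the lemma, we may replace $Tf$ and $f$ by their averages (4) and (5). With $\psi=(Tf)(0)\in S_{\mathbf m}$, this gives
$$\langle Tf,\phi\rangle_{\mathcal H}=\langle\psi,\phi\rangle_{\mathcal H}=c\,\langle\psi(q),\phi(q)\rangle_{L^2}=c\,\langle f,\phi(q)\rangle_{L^2}.\qquad∎$$

## 5. Proof of the theorem

Write $\phi=\bar\Delta_{\mathbf m}$ and $f_0=\phi(q)$, so that $Tf_0=\phi$. By Lemma 2, $f_0\in L^2$ and $\mathcal H_{\mathbf m}$ contains the constants $S_{\mathbf m}$.

**Irreducibility of $\mathcal H_{\mathbf m}$.** Let $M\ne0$ be a closed invariant subspace. Since $G$ is transitive on $\Omega$, some $F\in M$ has $F(0)\ne0$. Each rotation $F\mapsto F(e^{i\theta}\cdot)$ is a scalar multiple of some $\tau(k)$ with $k\in K$. So $M$ contains the constant $F(0)$, by (4). Since $S_{\mathbf m}$ is $K$-irreducible, $M$ contains all constants. If $M^\perp$ were nonzero, it would contain them too. Hence $M=\mathcal H_{\mathbf m}$.

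**The isometry.** Let $A^0$ be the linear span of $\pi(G)f_0$. By Lemma 1(ii), $A^0\subset\mathcal N_m\cap L^2$, and $T$ maps $A^0$ equivariantly into $\mathcal H_{\mathbf m}$. For $f\in A^0$ and $g\in G$, unitarity and Lemma 3 give
$$\langle Tf,T\pi(g)f_0\rangle_{\mathcal H}=\langle T\pi(g^{-1})f,\phi\rangle_{\mathcal H}=c\,\langle\pi(g^{-1})f,f_0\rangle_{L^2}=c\,\langle f,\pi(g)f_0\rangle_{L^2}.$$
Taking linear combinations, we get $\|Tf\|_{\mathcal H}^2=c\,\|f\|_{L^2}^2$ on $A^0$. So $T|_{A^0}$ extends to an equivariant map $U:A_{\mathbf m}\to\mathcal H_{\mathbf m}$ for which $c^{-1/2}U$ is an isometry. The range of $U$ is closed, invariant and nonzero, so $U$ is onto.

**The extension is still $T$.** Let $f\in A_{\mathbf m}$, and choose $f_n\in A^0$ with $f_n\to f$ in $L^2$. Then $Tf_n\to Uf$ in $\mathcal H_{\mathbf m}$. Both limits also hold in the sense of distributions, and $T$ is a differential operator with smooth coefficients. Hence $Tf=Uf$, which is holomorphic. By Lemma 1(iii), $f\in\mathcal N_m$. In particular $f$ is smooth, and $\bar D^mf=m!\,Uf$ holds pointwise. This proves (a) and (b).

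**The highest weight vector.** The average (4) is a continuous projection of $\mathcal H_{\mathbf m}$ onto the finite-dimensional space of constants. It preserves the dense subspace of smooth vectors, so every constant is a smooth vector.

For a smooth vector $F$ and a vector field $X\in\mathfrak g$, differentiating the definition of $\tau$ gives
$$d\tau(X)F=-\partial_XF+X'\cdot F-\tfrac{\nu}{p}(\operatorname{tr}X')F,$$
where the Jacobian matrix $X'$ acts on tensors as a derivation. Since $F$ is holomorphic, the right side is complex linear in $X$. So the formula holds for all $X\in\mathfrak g^{\mathbb C}$.

A constant field $v\in\mathfrak p^+$ therefore acts as $-\partial_v$, and the vectors killed by $\mathfrak p^+$ are exactly the constants. On the constants, $\mathfrak k^{\mathbb C}$ acts as it does on $S_{\mathbf m}$, shifted by the character $-\frac\nu p\operatorname{tr}$. So, up to a scalar, $\bar\Delta_{\mathbf m}$ is the unique highest weight vector of $\mathcal H_{\mathbf m}$. By (a), $U^{-1}\bar\Delta_{\mathbf m}=\bar\Delta_{\mathbf m}(q)$ is the unique highest weight vector of $A_{\mathbf m}$. This proves (c). ∎
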